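# A short proof that extending a minimal vertex cover is NP-complete in cubic bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casel, Fernau, Khosravian Ghadikolaei, Monnot and Sikora proved that it is NP-complete to decide whether a given vertex set of a cubic bipartite graph lies in a minimal vertex cover. We give a short reduction directly from ordinary 3-SAT. Its variable gadget is a cycle whose labels have period three and whose colours have period two. The same construction gives their theorem for planar bipartite subcubic graphs. An additional padding argument settles the planar bipartite cubic case, which they left open.

## 1. Known results and what is new

A graph is *cubic* if all degrees equal 3, and *subcubic* if all degrees are at most 3. We consider two problems whose input is a simple graph $G=(V,E)$ and a set $U\subseteq V$.

- **Ext VC:** Does $G$ have an inclusion-minimal vertex cover containing $U$?
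- **Ext IS:** Does $G$ have an inclusion-maximal independent set contained in $U$?

Both problems are in NP. Minimal vertex covers are the complements of maximal independent sets, so replacing $U$ by $V\setminus U$ turns either problem into the other. It therefore suffices to prove hardness for Ext VC.

**Theorem A** (Casel et al. [3, Theorem 2]). *Ext VC and Ext IS are NP-complete on cubic bipartite graphs.*

**Theorem B** (Casel et al. [3, Theorem 3]). *Both problems are NP-complete on planar bipartite subcubic graphs.*

Earlier, Bazgan, Brankovic, Casel and Fernau [1] had proved hardness on planar cubic graphs, without the bipartite restriction.

**Previous proofs.** The proof of Theorem A in [3] has two stages. It first invokes the theorem of Berman, Karpinski and Scott [2] that 3-SAT stays hard when every literal occurs exactly twice. It then builds two copies of a graph for the formula and cross-connects their variable gadgets. Theorem B has a separate proof, which starts from Kratochvíl's bounded-occurrence planar 3-SAT [6] and uses three variable gadgets, chosen by the cyclic pattern of signs.

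Theorem A also follows from Döcker's later result [4] that Monotone 3-Sat-(2,2) is NP-complete. For such a formula, the usual graph of literals and clauses is already cubic and bipartite, and one takes $U$ to be the set of clauses. This moves the work into Döcker's theorem, whose proof uses gadgets found by computer search and an unsatisfiable formula with 264 clauses.

**What is new.** We prove Theorem A in a single step, assuming only the NP-hardness of 3-SAT. The proof needs no restriction on occurrences or signs, no second copy of the formula, and no case analysis. Theorem B follows by drawing the same construction in the plane.

Casel et al. call it "challenging" to strengthen Theorem B to cubic graphs. We do this too, and I know of no earlier proof.

**Theorem C.** *Ext VC and Ext IS are NP-complete on planar bipartite cubic graphs.*

Section 2 is the entire proof of Theorem A. Sections 3 and 4 prove Theorems B and C.

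**Borrowed ideas.** The reformulation that opens Section 2 is a form of [3, Theorem 1], and we reprove it. Raising degrees by adding edges inside $U$ also comes from [3]. Synchronising copies of a variable around a cycle is classical [7, 8], and one of the planar gadgets in [3] is a cycle. Assigning missing edges to faces is used for cubic augmentation in [5].

## 2. Proof of Theorem A

Call $I\subseteq V\setminus U$ a *witness* if $I$ is independent and every vertex of $U$ has a neighbour in $I$. Then $(G,U)$ is a yes-instance of Ext VC if and only if it has a witness. Indeed, a maximal independent set that avoids $U$ is a witness, and any maximal independent set that contains a witness avoids $U$.

### Construction

Let $\varphi$ be a CNF formula with $m$ clauses of three literals each. A literal may be repeated within a clause.

**Step 1: variables.** For a variable $x$ with $k\ge1$ occurrences, take a cycle of length $6k$. Label its vertices $x,*,\bar x,x,*,\bar x,\dots$ and colour them alternately black and white. Divide the cycle into $k$ *blocks* of the following form, one for each occurrence.

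| position | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| label | $x$ | $*$ | $\bar x$ | $x$ | $*$ | $\bar x$ |
| colour | black | white | black | white | black | white |

In a block, each label appears once in each colour. Join the two stars of each block by a chord.

**Step 2: clauses.** For each clause, add a white vertex. For each of its three occurrences of a literal $\ell$, join this vertex to the black vertex labelled $\ell$ in the block of that occurrence.

Call the resulting graph $H$, and let $U$ consist of the stars and the clause vertices. The graph $H$ is bipartite and subcubic, and every vertex of $U$ has degree 3.

**Step 3: padding.** The three blocks of a clause still contain three black and six white vertices of degree 2. Split these into three monochromatic triples, and give each triple a new common neighbour of the other colour.

The resulting graph $G$ is cubic and bipartite. It has $22m$ vertices and can be built in polynomial time. Theorem A now follows from the next lemma.

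### Correctness

**Lemma.** *Let $G$ be any subcubic graph containing $H$ as an induced subgraph. Then $(G,U)$ has a witness if and only if $\varphi$ is satisfiable.*

*Proof.* The vertices of $U$ have degree 3 in $H$, so they have no further neighbours in $G$.

Given a satisfying assignment, let $I$ be the set of vertices labelled by true literals. Adjacent literal vertices have opposite labels, so $I$ is independent. Each star lies between an $x$ and an $\bar x$, and each clause has a true literal. Hence $I$ is a witness.

Conversely, let $I$ be a witness, and suppose it contains a vertex labelled $\bar x$. The next three vertices on its cycle are labelled $x,*,\bar x$. The first is not in $I$, by independence. The star needs a neighbour in $I$, and its chord ends in $U$, so the third is in $I$. Continuing around the cycle, we find that $I$ contains every vertex labelled $\bar x$ and none labelled $x$.

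Thus the labels of vertices in $I$ include no complementary pair, and some assignment makes them all true. Every clause vertex has a neighbour in $I$, so this assignment satisfies $\varphi$. ∎

## 3. Proof of Theorem B

We use Lichtenstein's theorem [7]: *satisfiability is NP-complete for CNF formulas with at most three literals per clause whose variable–clause incidence graph is planar.*

Take such a formula $\varphi$ and a plane drawing of its incidence graph. Fill up short clauses by repeating a literal, and draw the repeated occurrences as parallel edges. This gives a plane multigraph $\Gamma$ with one edge for each occurrence.

Replace each variable vertex of $\Gamma$ by a small disc. Draw the variable's cycle on the boundary of the disc and its chords inside. Assign the blocks to the occurrences in the cyclic order in which the edges leave the vertex. This is a plane drawing of the bipartite subcubic graph $H$. Apply the Lemma with $G=H$. ∎

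## 4. Proof of Theorem C

By the Lemma, it remains only to do the padding without crossings. Keep $\varphi$ and $\Gamma$ from Section 3, drawn on the sphere. We may assume that $\Gamma$ is connected: otherwise, treat its components separately and take the disjoint union of the resulting instances.

### Gates

In each variable cycle, insert after every block an *idle* block, which has its chord but no clause edge. Call the original blocks *used*, and continue to call the graph $H$. The Lemma still holds, since its proof does not depend on the number of blocks.

The plane graph $H$ is connected and has three kinds of faces:

- the quadrilaterals cut off by the chords;
- one *central* face in each variable disc;
- the *external* faces, which correspond to the faces of $\Gamma$.

A *gate* is the edge from the last vertex of a used block to the first vertex of the following idle block. Gates are pairwise disjoint. Each has one black end and one white end. Both ends have degree 2, because clause edges meet the cycles only at black vertices of used blocks.

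There is a gate in every angle of $\Gamma$ at a variable $x$. So the central face of $x$ shares a gate with every external face around $x$.

Let $D$ be the multigraph whose nodes are the central and external faces, with one edge across each gate. If two faces of $\Gamma$ share an edge, then both are adjacent in $D$ to the central face of that edge's variable. Since the dual of $\Gamma$ is connected and every central face has a gate, $D$ is connected.

### Balancing the faces

Give each degree-2 vertex of $H$ a *stub*, that is, a half-edge, initially pointing out of its disc. A stub has the colour of its vertex. The *charge* of a face is the number of black stubs in it minus the number of white stubs in it.

Each used block has one black and two white stubs, and each idle block has two of each colour. The total charge is therefore $-3m$.

We redirect some stubs so that every face has charge divisible by 3. Choose a rooted spanning tree of $D$, and process its non-root faces with children before parents. For a face $F$, consider the two stubs at the gate to its parent. Each may point into either $F$ or the parent. Pointing neither, only the black one, or only the white one into $F$ contributes $0$, $+1$ or $-1$ to its charge. Choose the option that makes the charge of $F$ divisible by 3.

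This step changes neither the total charge nor the charge of any face processed earlier. The quadrilaterals receive no stubs. Since the total is $-3m$, the root also ends with charge divisible by 3.

### Filling the faces

As $H$ is connected, each face is an open disc, and its boundary walk orders its stubs cyclically. While a face has stubs of both colours, choose two of opposite colours that are consecutive among those remaining, and set them aside as a pair. The stubs left at the end have one colour, and their number is divisible by 3. Split them into consecutive triples.

Each group was consecutive when it was removed, so the groups can be connected in disjoint regions of the face. We connect them as follows.

- **A triple:** join its three stubs to one new vertex of the other colour.
- **A pair:** take a new, properly 2-coloured copy of the cube graph and delete one edge. The ends of that edge now have degree 2, have opposite colours, and lie on a common face. Draw the copy with that face outermost, and join each stub to the end of the other colour.

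The resulting graph $G$ is simple, planar, bipartite and cubic. Every added edge has a new endpoint, so $H$ is an induced subgraph of $G$. The graph $G$ has $O(m)$ vertices and is built in polynomial time. By the Lemma, $(G,U)$ is a yes-instance of Ext VC if and only if $\varphi$ is satisfiable. ∎
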